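\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ii}{{\bf i}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Location of dissipative eigenvalues]{An elementary proof of Petkov's theorem on the location of dissipative eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15, Secondary 47A40, 35L05}

\begin{abstract}
Let $G$ generate the semi-group of the wave equation outside a smooth bounded obstacle, with boundary condition $\pa_\nu u-\gamma(x)\pa_t u=0$. Petkov located the eigenvalues of $G$ in the cases $(A)$: $0<\gamma<1$ and $(B)$: $\gamma>1$ by means of a semi-classical parametrix. We prove his theorem by integration by parts, and in a stronger form. In the case $(A)$ every eigenvalue satisfies $|\re\lambda|\leq C(|\im\lambda|^{1/2}+1)$. In the case $(B)$ every eigenvalue outside a strip $|\re\lambda|\leq C$ is real. The main step is one energy estimate, applied to the image of an eigenfunction under an extension of the boundary operator.
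\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\R^d\setminus\bar K$, $d\geq2$, be the connected exterior of a bounded domain $K$ with $C^\infty$ boundary $\Gamma$, and denote by $\nu$ the unit normal to $\Gamma$ directed into $\Omega$. Given a positive function $\gamma\in C^\infty(\Gamma)$, we are interested in the problem
\begin{equation}\label{eq:1.1}
\begin{cases}
u_{tt}-\Delta u=0 & \text{in } \R_t^+\times\Omega,\\
\pa_\nu u-\gamma(x)\pa_t u=0 & \text{on } \R_t^+\times\Gamma.
\end{cases}
\end{equation}
The pair $(u,u_t)$ evolves in $H^1(\Omega)\times L^2(\Omega)$ under a semi-group with generator $G(f_1,f_2)=(f_2,\Delta f_1)$. More precisely, $G$ is the closure of this operator defined on the pairs which are smooth in $\bar\Omega$, have bounded support and satisfy $\pa_\nu f_1=\gamma f_2$ on $\Gamma$. An eigenvector of $G$ with eigenvalue $\lambda$ has the form $(u,\lambda u)$, where $0\neq u\in H^1(\Omega)$ and
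\begin{equation}\label{eq:1.2}
\begin{cases}
(\Delta-\lambda^2)u=0 & \text{in } \Omega,\\
\pa_\nu u=\lambda\gamma u & \text{on } \Gamma.
\end{cases}
\end{equation}
Each eigenvalue produces a solution $e^{\lambda t}u(x)$ of \eqref{eq:1.1} whose total energy decays exponentially. For the role of such solutions in scattering theory see \cite{LP}, \cite{CPR}.

As in \cite{P1}, we distinguish the cases
$$(A):\ 0<\gamma<1 \ \text{ on } \Gamma,\qquad\qquad (B):\ \gamma>1 \ \text{ on } \Gamma.$$
Majda \cite{M} showed that in the case $(A)$ the eigenvalues satisfy $|\re\lambda|\leq C(|\im\lambda|^{3/4}+1)$, and that in the case $(B)$ they satisfy either this inequality or $|\im\lambda|\leq C(|\re\lambda|^{1/2}+1)$. The main theorem of Petkov's paper \cite{P1} replaces these regions by
\begin{align*}
\Lambda_\ep&=\{z\in\C:\ |\re z|\leq C_\ep(|\im z|^{\frac12+\ep}+1),\ \re z<0\},\\
{\mathcal R}_N&=\{z\in\C:\ |\im z|\leq C_N(|\re z|+1)^{-N},\ \re z<0\}.
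\end{align*}

\begin{theorem}[Petkov \cite{P1}]\label{thm:P}
Given $0<\ep\ll1$ and $N\in\N$, one can choose $C_\ep, C_N>0$ so that all eigenvalues of $G$ belong to $\Lambda_\ep$ in the case $(A)$, and to $\Lambda_\ep\cup{\mathcal R}_N$ in the case $(B)$.
\end{theorem}

The proof in \cite{P1} reduces \eqref{eq:1.2} to an equation on $\Gamma$. It adapts Vodev's complex-phase parametrix \cite{V1} to the exterior Dirichlet-to-Neumann map and uses the $h$-pseudo-differential calculus in three zones of the spectral parameter. The region ${\mathcal R}_N$ requires the parametrix to arbitrarily high order. Our aim is to give a short proof which needs none of these tools. It yields the following statement.

\begin{theorem}\label{thm:main}
There is a constant $C>0$, depending only on $\Omega$ and $\gamma$, such that for every eigenvalue $\lambda$ of $G$ we have $\re\lambda<0$ and
\begin{enumerate}
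\item[(a)] in the case $(A)$, $\ |\re\lambda|\leq C(|\im\lambda|^{1/2}+1)$;
\item[(b)] in the case $(B)$, either $\lambda$ is real or $|\re\lambda|\leq C$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:P} follows with $C_\ep=2C$ and any $C_N>0$, because $t^{1/2}\leq t^{1/2+\ep}+1$ for $t\geq0$ and every ${\mathcal R}_N$ contains the negative real axis.

Let us compare Theorem \ref{thm:main} with the work which followed \cite{P1}. Vodev \cite{V2} extended the approximation of the Dirichlet-to-Neumann map, combining parametrices with a priori estimates near the glancing set, and pointed out that this improves the regions of \cite{P1}. The introduction of \cite{P2} states, without details, that $\Lambda_\ep$ can be replaced by a strip. We therefore claim no novelty for the strip in (b). That the eigenvalues outside it are exactly real seems to be new, except for the ball with constant $\gamma$ (see the Appendix of \cite{P1}). In the case $(A)$ a strip for general obstacles is described in the recent preprint \cite{P3} as an expected result, and we do not obtain it. Nor do we treat the finer results of \cite{P1}, \cite{P3} which assume that $K$ is strictly convex.

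The idea of the proof is to extend $\nu/\gamma$ to a vector field $X$ in $\Omega$ and to consider
$$w=X\cdot\nabla u-\lambda u.$$
This function vanishes on $\Gamma$, and it solves the same equation as $u$ up to a commutator whose coefficients do not contain $\lambda$. The energy estimate for the Dirichlet problem then shows that $w$ is small compared with $\nabla u$ when $|\re\lambda|$ is large. In other words, the boundary condition holds approximately in all of $\Omega$. On the other hand, for non-real $\lambda$ Green's formula gives exact expressions for $\|\nabla u\|_{L^2(\Omega)}$ and $\int_\Gamma\gamma|u|^2dS$ in terms of $\|u\|_{L^2(\Omega)}$. The first is incompatible with a small $w$ if $\gamma>1$, and the second if $\gamma<1$.

The separate ingredients are classical. For a flat boundary and constant coefficients, applying the Robin operator to a solution in order to obtain a Dirichlet problem is an old device, studied in detail by Bondurant and Fulling \cite{BF}. Commuting $\Delta$ with a vector field transversal to $\Gamma$ underlies the identities of Rellich and Morawetz. Multiplication by $\bar\lambda$, as in \eqref{eq:2.2} below, is the energy method in the form used by Bamberger and Ha Duong \cite{BH}. Estimates of the same kind are applied to commuted equations in \cite[Section 3]{V2}. Finally, \eqref{eq:3.1} comes from the usual proof of the trace inequality; see \cite{BKL} for the use of trace inequalities to locate complex Robin eigenvalues.

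Section 2 contains the consequences of Green's formula and the estimate of $w$. Parts (a) and (b) of Theorem \ref{thm:main} are deduced in Sections 3 and 4, respectively.

\section{Reduction to a Dirichlet problem}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. From now on $\lambda$ is an eigenvalue of $G$ with eigenvector $(u,\lambda u)$, and
$$\|u\|=1,\qquad a=-\re\lambda.$$
For $v\in H^1(\Omega)$, Green's formula $(\nabla f_1,\nabla v)+(\Delta f_1,v)=-\int_\Gamma\gamma f_2\bar v\,dS$ holds for the smooth pairs in the definition of $G$, and it is preserved under limits in the graph norm. Hence
\begin{equation}\label{eq:2.1}
(\nabla u,\nabla v)+\lambda^2(u,v)=-\lambda\int_\Gamma\gamma u\bar v\,dS,\qquad v\in H^1(\Omega).
\end{equation}
This is the weak form of \eqref{eq:1.2}. We use the standard elliptic regularity theorem: since $\Gamma$ and $\gamma$ are smooth, a weak $H^1$ solution of \eqref{eq:1.2} belongs to $C^\infty(\bar\Omega)$ and satisfies \eqref{eq:1.2} pointwise (see for instance \cite[Chapter 4]{Mc}). No quantitative form of it is needed.

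For $v\in H^1(\Omega)$ set
$$Q(v)=\|\nabla v\|^2+\lambda^2\|v\|^2,\qquad E(v)=\|\nabla v\|^2+|\lambda|^2\|v\|^2.$$
Since $\bar\lambda Q(v)=\bar\lambda\|\nabla v\|^2+\lambda|\lambda|^2\|v\|^2$, we have
\begin{equation}\label{eq:2.2}
\bar\lambda\,Q(v)=-aE(v)+\ii\,(\im\lambda)\bigl(|\lambda|^2\|v\|^2-\|\nabla v\|^2\bigr).
\end{equation}

\begin{lemma}\label{lem:green}
We have $a>0$ and
\begin{equation}\label{eq:2.3}
\int_\Gamma\gamma|u|^2\,dS=a\Bigl(1+\frac{\|\nabla u\|^2}{|\lambda|^2}\Bigr).
\end{equation}
If $\lambda$ is not real, then $\|\nabla u\|=|\lambda|$.
\end{lemma}

\begin{proof}
Taking $v=u$ in \eqref{eq:2.1}, we get $Q(u)=-\lambda\int_\Gamma\gamma|u|^2dS$. In particular $\lambda\neq0$, since otherwise $u$ would be a non-zero constant in $L^2(\Omega)$. Insert this value of $Q(u)$ in \eqref{eq:2.2}. The real part gives \eqref{eq:2.3}, and the imaginary part gives the last assertion.

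If $a\leq0$, then $u\vert_\Gamma=0$ by \eqref{eq:2.3}. According to \eqref{eq:2.1}, the extension of $u$ by zero is then an $H^1(\R^d)$ solution of $(\Delta-\lambda^2)u=0$ in $\R^d$. Its Fourier transform satisfies $(|\xi|^2+\lambda^2)\hat u=0$, so it vanishes almost everywhere. This contradicts $\|u\|=1$.
\end{proof}

Put $c_0=\min_\Gamma\gamma>0$ and $c_1=\max_\Gamma\gamma$. Extend $\nu$ and $\gamma$ smoothly to $\bar\Omega$, keeping the same letters, so that $\nu$ has bounded support and
$$|\nu|\leq1,\qquad c_0\leq\gamma\leq c_1\qquad\text{in }\bar\Omega.$$
For example, take $\chi\,(\nu\circ\pi)$ and $\chi\,(\gamma\circ\pi)+(1-\chi)c_0$, where $\pi$ is the projection of a tubular neighbourhood onto $\Gamma$, and $0\leq\chi\leq1$ is a cut-off function supported in this neighbourhood and equal to $1$ on $\Gamma$. Introduce the real vector field $X$ and the constant $M$ by
$$X=\frac{\nu}{\gamma},\qquad M=2\sup_\Omega\Bigl(\sum_{j=1}^d|\pa_jX|^2\Bigr)^{1/2}+\sup_\Omega|\Delta X|.$$
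They do not depend on $\lambda$ or $u$.

\begin{proposition}\label{prop:key}
If $|\lambda|\geq1$, the function $w=X\cdot\nabla u-\lambda u$ satisfies
\begin{equation}\label{eq:2.4}
\|w\|\leq\frac{M}{a}\,\|\nabla u\|.
\end{equation}
\end{proposition}

\begin{proof}
Since $u\in C^\infty(\bar\Omega)\cap H^1(\Omega)$ and $X$ has bounded support, $w$ belongs to $H^1(\Omega)$. The boundary condition in \eqref{eq:1.2} says that $w\vert_\Gamma=0$, so $w\in H^1_0(\Omega)$. From $(\Delta-\lambda^2)u=0$ and the Leibniz rule we obtain
\begin{align*}
(\Delta-\lambda^2)w&=2\sum_{j=1}^d(\pa_jX)\cdot\nabla\pa_ju+(\Delta X)\cdot\nabla u\\
&=2\sum_{j=1}^d\pa_j\bigl((\pa_jX)\cdot\nabla u\bigr)-(\Delta X)\cdot\nabla u.
\end{align*}
Multiply by $-\bar w$ and integrate by parts. There are no boundary terms because $w\in H_0^1(\Omega)$, and we find
$$Q(w)=2\sum_{j=1}^d\bigl((\pa_jX)\cdot\nabla u,\,\pa_jw\bigr)+\bigl((\Delta X)\cdot\nabla u,\,w\bigr).$$
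As $|\lambda|\geq1$, both $\|\nabla w\|$ and $\|w\|$ are at most $E(w)^{1/2}$. Thus the real part of \eqref{eq:2.2} and the Cauchy--Schwarz inequality give
$$aE(w)\leq|\lambda|\,|Q(w)|\leq M|\lambda|\,\|\nabla u\|\,E(w)^{1/2}.$$
Consequently $|\lambda|\,\|w\|\leq E(w)^{1/2}\leq Ma^{-1}|\lambda|\,\|\nabla u\|$, which is \eqref{eq:2.4}.
\end{proof}

\section{Eigenvalue-free region in the case (A)}

Here $c_1<1$. We may assume $|\lambda|\geq1$, since otherwise $a<1$. The vector field $\gamma^2X=\gamma\nu$ has bounded support and length at most $c_1$. Set $M_1=\sup_\Omega|\dive(\gamma^2X)|$. The outer normal of $\Omega$ is $-\nu$, so \eqref{eq:2.3} and the divergence theorem yield
\begin{equation}\label{eq:3.1}
\begin{aligned}
a\Bigl(1+\frac{\|\nabla u\|^2}{|\lambda|^2}\Bigr)&=\int_\Gamma\gamma|u|^2\,dS=-\int_\Omega\dive\bigl(|u|^2\gamma^2X\bigr)\,dx\\
&\leq-2\re\,(\gamma^2X\cdot\nabla u,\,u)+M_1.
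\end{aligned}
\end{equation}

{\bf Case I.} $\lambda\in\R$. Then $|\lambda|=a$, and \eqref{eq:3.1} implies
$$a+a^{-1}\|\nabla u\|^2\leq2c_1\|\nabla u\|+M_1\leq c_1\bigl(a+a^{-1}\|\nabla u\|^2\bigr)+M_1.$$
Therefore $a\leq M_1/(1-c_1)$.

\smallskip

{\bf Case II.} $\lambda\notin\R$. By Lemma \ref{lem:green} we have $\|\nabla u\|=|\lambda|$, so the left hand side of \eqref{eq:3.1} equals $2a$. On the right hand side substitute $X\cdot\nabla u=\lambda u+w$ and apply \eqref{eq:2.4}. This gives
$$2a\leq2a\|\gamma u\|^2+2\|w\|+M_1\leq2c_1^2\,a+\frac{2M|\lambda|}{a}+M_1.$$
Multiplying by $a$ and using $a\leq|\lambda|\leq a+|\im\lambda|$, we obtain
$$a^2\leq B|\lambda|\leq Ba+B|\im\lambda|,\qquad B=\frac{2M+M_1}{2(1-c_1^2)}.$$
Hence $a\leq B+B^{1/2}|\im\lambda|^{1/2}$. This proves part (a) of Theorem \ref{thm:main}. \qed

\section{Eigenvalue-free region in the case (B)}

Now $c_0>1$. Let $\lambda$ be non-real, and assume again that $|\lambda|\geq1$. We have $\lambda u=X\cdot\nabla u-w$ and $|X|\leq1/c_0$. By Lemma \ref{lem:green} and Proposition \ref{prop:key},
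$$|\lambda|=\|\lambda u\|\leq\|X\cdot\nabla u\|+\|w\|\leq\Bigl(\frac1{c_0}+\frac Ma\Bigr)\|\nabla u\|=\Bigl(\frac1{c_0}+\frac Ma\Bigr)|\lambda|.$$
Dividing by $|\lambda|$, we conclude that
$$a\leq\frac{Mc_0}{c_0-1}.$$
This proves part (b) of Theorem \ref{thm:main}, and completes the proof of Theorem \ref{thm:P}. \qed

\end{document}
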